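\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{The Approximability of the Inverse Shapley Value Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shapley values of a weighted voting game describe how power is divided among
its $n$ voters. In the Inverse Shapley Value Problem the division is prescribed
and the game must be found. De, Diakonikolas and Servedio solved this problem to
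Euclidean error $\eps$ in time $\poly(n,2^{\poly(1/\eps)})$, provided that the
target is exponentially close to the Shapley vector of a ``reasonable'' game.
They asked whether time $\poly(n,1/\eps)$ is possible.

We remove both assumptions and reduce the running time. For an \emph{arbitrary}
target, our algorithm finds a weighted voting game whose error exceeds the optimum
by at most $\eps$. It takes time $\poly(n)\,2^{\tilde O(1/\eps)}$ for Euclidean
error and $\poly(n)\,2^{\tilde O(1/\eps^4)}$ for the more demanding $\ell_1$
error. We also answer their question in the negative. Unless
$\mathrm{NP}=\mathrm{RP}$ there is no $\poly(n,1/\eps)$-time algorithm, even if the
input is the \emph{exact} Shapley vector of a reasonable game. Under the randomized
Exponential Time Hypothesis, a dependence of the form $2^{(1/\eps)^{\Theta(1)}}$
is optimal.
\end{abstract}

\section{Introduction}

Suppose that a committee of $n$ members adopts a motion whenever the total weight
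of its supporters reaches a quota. The weights can be a poor guide to power: with
weights $5,4,1$ and quota $6$, the second and third members are interchangeable.
Shapley and Shubik \cite{SS} therefore measure the power of a member by the chance
that she is the one who completes a winning coalition when the members join in
random order. Whoever writes the rules of the committee faces the \emph{Inverse
Shapley Value Problem}: choose weights and a quota so that these probabilities
come close to a given vector $a$.

The first efficient algorithm with a proved guarantee is due to De, Diakonikolas
and Servedio \cite{DDS}. It outputs a linear threshold function (LTF) with
$\ell_2$ error $\eps$ in time $\poly(n,2^{\poly(1/\eps)})$, where their proof
gives an exponent of roughly $1/\eps^6$. It requires $a$ to lie within
$1/\poly(n,2^{\poly(1/\eps)})$ of the Shapley vector of a game that is
\emph{reasonable}, meaning that its quota is not extreme. A designer cannot count
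on this, since a target derived from populations or shareholdings need not be near
the Shapley vector of any game.

\hd{Our Results.}
Our first theorem asks nothing of the target or of the best game (see
Theorem~\ref{thm:alg} for the formal version).

\hd{Main Theorem (algorithm, informal statement).}
\emph{Given any $a\in\R^n$ and $\eps>0$, one can find a weighted voting game whose
Shapley vector is as close to $a$ as that of the best weighted voting game, up to
an additive $\eps$. The time is $\poly(n)\,2^{\tilde O(1/\eps)}$ for $\ell_2$
distance and $\poly(n)\,2^{\tilde O(1/\eps^4)}$ for $\ell_1$ distance.}

\medskip
Unlike in \cite{DDS}, the output is guaranteed to have non-negative weights. The
$\ell_1$ guarantee matters for large committees: simple majority is already
$\eps$-close in $\ell_2$ to every probability vector with entries at most $\eps^2$.

Our second theorem shows that the exponential dependence on $1/\eps$ is inherent
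(see Theorem~\ref{thm:hard}). This settles the question of \cite{DDS} about a
fully polynomial approximation scheme.

\hd{Main Theorem (hardness, informal statement).}
\emph{There is a constant $c$ for which the following task is NP-hard under
randomized reductions: given the exact Shapley vector of a reasonable weighted
voting game, find any LTF whose Shapley vector is within $n^{-c}$ of it.}

\hd{Discussion and Our Approach.}
Bennett, De, Servedio and Vlatakis-Gkaragkounis \cite{BDSV} considered the variant
in which only some of the Shapley values are given, and achieved $\ell_2$ error
$\eps$ in time $2^{((\log n)/\eps)^{O(1)}}$. Corollary~\ref{cor:partial} improves
this to $\poly(n)\,2^{\tilde O(1/\eps)}$. Diakonikolas and Pavlou \cite{DP} proved
that matching Shapley values \emph{exactly} is intractable, which does not bear on
inverse polynomial accuracy. Approximation algorithms for general semivalues
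appear in \cite{DPPS}.\footnote{We were unable to consult the precise bounds of
\cite{DPPS}; our quantitative comparisons are with \cite{DDS,BDSV}.} A second
theorem of \cite{DDS} treats games with small integer weights and is incomparable
with ours.

The algorithm of \cite{DDS} reconstructs the unknown game, and this is why it
needs such accurate input. Like \cite{BDSV}, we instead treat heavy and light
voters separately and search a list of candidates. There are two main difficulties.

\hd{First challenge: describing a game with few parameters.}
We show that the voters can be grouped by rank into $\tilde O(1/\eps)$ classes of
equal weight. The grouping is modeled on Birg\'e's decomposition of monotone
densities \cite{Birge}, and the analysis rests on a form of the potential identity
of Hart and Mas-Colell \cite{HM}. For $\ell_1$ error we must also control the light
voters. Neyman \cite{Neyman} proved that power tends to be proportional to weight
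as all the weights become small. We prove a version with a polynomial rate that
allows arbitrary heavy voters.

\hd{Second challenge: computing the exact Shapley vector of an unknown game.}
A reduction must write down the Shapley vector of a game that encodes the solution
of a hard problem, without knowing that solution. Chow's argument \cite{Chow}
suggests that the solution will leave a trace in the vector. We make this trace
exponentially small, and then cancel it exactly against a counting gadget whose
only hard-to-compute contribution is the opposite trace. The gadget uses secret
sharing in the manner of private circuits \cite{ISW}.

\hd{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:window}
and~\ref{sec:struct} develop the analytic and structural tools, and
Section~\ref{sec:enum} describes the search. Section~\ref{sec:hard} builds the
hard instances. The main theorems are proved in Section~\ref{sec:main}, and
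Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\hd{Notation and terminology.}
For $w\in\R^n$ put $w(S)=\sum_{i\in S}w_i$ and $w(>k)=\sum_{i>k}w_i$. A
\emph{game} is a function $v:2^{[n]}\to\{0,1\}$. The LTF $[q;w]$ is the game with
$v(S)=1$ iff $w(S)\ge q$. It is a \emph{weighted voting game} if $w\ge0$ and
$0<q\le w([n])$, and it is \emph{$\eta$-reasonable} if moreover
$\eta/2\le q/w([n])\le1-\eta/2$. This is the definition of \cite{DDS} in $0/1$
notation.

\hd{Shapley values.}
The Shapley value $\phi_i(v)$ is the expectation of $v(S\cup\{i\})-v(S)$, where
$S$ is the set of predecessors of $i$ in a uniformly random order. (The values in
\cite{DDS} are twice these.) Collecting terms gives
\begin{equation}\label{eq:zono}
\phi(v)=\frac{v([n])-v(\emptyset)}{n}\one+\sum_{0<|S|<n}c_{|S|}\,v(S)
\Big(\one_S-\frac{|S|}{n}\one\Big),\qquad c_j=\frac1{(n-1)\binom{n-2}{j-1}}.
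\end{equation}
The \emph{dual} game $S\mapsto1-v([n]\setminus S)$ has the same Shapley vector.
The dual of a weighted voting game is again one, with the same weights.

Give the voters independent uniform arrival times in $[0,1]$, and let $S_t$ be the
set that has arrived by time $t$. Put $F(t)=\E v(S_t)$ and
$F_i(t)=\E[v(S_t\cup\{i\})-v(S_t\setminus\{i\})]$. Then $F'=\sum_iF_i$ and
$\phi_i=\int_0^1F_i$ \cite{Owen}. For an LTF with non-negative weights we have
$0\le F_i\le1$, and $w_i\ge w_j$ implies $F_i\ge F_j$.

\hd{Tools from probability.}
The next fact is the amplification argument of Bollob\'as and Thomason \cite{BT}.
It follows by taking the union or intersection of $K$ independent random sets.

\begin{fact}\label{fact:amp}
If $v$ is monotone, $K$ is a positive integer and $Kt\le1$, then
$1-F(Kt)\le(1-F(t))^K$ and $F(1-Kt)\le F(1-t)^K$.
\end{fact}

\begin{theorem}[\cite{BEHW}]\label{thm:vc}
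Fix a distribution and a function $f$ in a class of VC dimension $d$. With
probability at least $1/2$ over $O((d/\alpha)\log(2/\alpha))$ samples, every
function in the class that agrees with $f$ on the samples differs from $f$ with
probability at most $\alpha$.
\end{theorem}

\section{Shapley Values in a Window of Time}\label{sec:window}

Let $1/\eps$ be a sufficiently large power of two, and put $L=\log_2(1/\eps)$ and
$R=L/\eps$. A weighted voting game has \emph{scale} $p$ if $p\in[1/(2n),1/2]$ is a
power of two and $F(p/2)\le1/2\le F(p)$. Either the game or its dual has
$F(1/2)\ge1/2$. Since $F(t)\le nt$, one of the two has a scale.

Fix $p$, and let $d\nu=dt/(t(1-t))$. Extend the interval
$I_0=[\eps p,\min(1-\eps,Lp)]$ by $\nu$-length $1$ at each end to obtain
$I=[t_0,t_1]$. Then $t_0\ge\eps p/e$, $t_1\le eLp$ and $1-t_1\ge\eps/e$, so
\begin{equation}\label{eq:nu}
\nu(I)=O(L),\qquad d\nu\le O(R/t_1)\,dt\ \text{ on }I.
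\end{equation}
Let $\chi$ equal $1$ on $I_0$, vanish outside $I$, and be linear in $\nu$-length
in between. Define
\[
\psi_i(v)=\int_0^1\chi F_i\,dt,\qquad
\Delta(v,v')=\int_I\Pr[v(S_t)\ne v'(S_t)]\,d\nu(t).
\]
For a weighted voting game $0\le\psi\le\phi$, so
$\|\phi-\psi\|_1=1-\psi([n])$. If the game has scale $p$, then
Fact~\ref{fact:amp} with $K=1/(2\eps)$ gives $F(\eps p)\le2\eps$ and
$1-F(1-\eps)\le2\eps$. With $K=L$ it gives $1-F(Lp)\le\eps$ when $Lp\le1$. Hence
\begin{equation}\label{eq:mass}
\|\phi(v)-\psi(v)\|_1\le4\eps\qquad\text{if $v$ has scale $p$.}
\end{equation}

\hd{Bounding Shapley distance in terms of $\Delta$.}
The first lemma is a variant of the standard level-one inequality.

\begin{lemma}\label{lem:level}
Let $v,v'$ be games with $\Delta(v,v')\le\delta\le1$. Put $g=\psi(v)-\psi(v')$ and
$H=\delta(\ln(1/\delta)+6\nu(I))$. Then
(a) $|g([n])|\le\delta$;
(b) $\|g\|_2\le H$; and
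(c) $\sum_{i\le r}|g_i|\le\sqrt{rt_1}\,H$ for every $r\ge1/t_1$.
\end{lemma}

\begin{proof}
Part (a) holds because $\psi([n])=-\int\chi'F\,dt$ and $|\chi'|\,dt\le d\nu$.
Now let $\|u\|_\infty\le1$ and $t_1\|u\|_2^2\le1$, and put
$Z_t=\sum_iu_i(\one[i\in S_t]-t)$. Since
$t(1-t)F_i(t)=\E[v(S_t)(\one[i\in S_t]-t)]$, we have
\[
u\cdot g=\int_I\chi\,\E[(v(S_t)-v'(S_t))Z_t]\,d\nu.
\]
The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives $\E e^{|Z_t|}\le2e<6$ on $I$.
As $|Z_t|\le\ln(1/\delta)+\delta e^{|Z_t|}$, we get $|u\cdot g|\le H$. For (b) take
$u$ to be a unit vector. For (c) take $u_i=\pm(rt_1)^{-1/2}$ for $i\le r$ and
$u_i=0$ otherwise.
\end{proof}

\hd{Anti-concentration.}
Write $X_t=w(S_t)$ for the weight that has arrived by time $t$.

\begin{lemma}\label{lem:occ}
Let $w\ge0$ be non-zero, $s>0$, and $D(s)=\sum_j\min(w_j,s)$. For all $q$ and
all $b\ge0$,
\[
\int_0^1\Pr[|X_t-q|\le b]\,dt\le\frac{4b+2s}{D(s)}.
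\]
\end{lemma}

\begin{proof}
Let $J=[q-b,q+b]$ and $X_t^j=w(S_t\setminus\{j\})$. For each $j$ the integral is at
most $\int\Pr[X^j_t\in J]\,dt+\int\Pr[X^j_t+w_j\in J]\,dt$. These two terms are the
probabilities that the jump of $X$ caused by $j$ starts in $J$ and that it ends in
$J$. Different jumps cover disjoint intervals. So the sum of $\min(w_j,s)$ over the
jumps starting in $J$ is always at most $2b+s$, and likewise for those ending in
$J$. Multiply by $\min(w_j,s)$ and sum over $j$.
\end{proof}

\section{Two Useful Structural Results}\label{sec:struct}

\subsection{Few distinct weights suffice}

Let $\gamma$ be either $\eps/L^3$ or $\eps^4/L^6$, and put
\[
m=\lceil(R/\gamma)^3/t_1\rceil,\qquad G(i)=\lfloor\gamma(\min(i,m)+1/t_1)\rfloor.
\]
The \emph{head} consists of the voters $i\le m$, and the \emph{tail} of the
remaining voters, if any. Cut the head into consecutive \emph{buckets}: the bucket
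that starts at $r$ is $\{r,\dots,r+G(r)\}$, with the last one truncated. From one
bucket to the next, $r+1/t_1$ grows by a factor of at least $1+\gamma$. So the
number of buckets is $d=O(L/\gamma)$.

\begin{lemma}\label{lem:flat}
Let $v=[q;w]$ have scale $p$, with $w_1\ge\dots\ge w_n$. Form $w'$ by averaging $w$
within each bucket, and replacing the tail weights by any numbers in $[0,w_m]$ with
the same sum. Then $\Delta(v,[q;w'])=O(\gamma L^2)$.
\end{lemma}

\begin{proof}
Let $\bar w$ be the vector obtained by the averaging alone.

\emph{The head.} Let $w^+$ be obtained from $w$ by raising each head weight to the
maximum in its bucket, and set $w^+_j=0$ for $j>n$. Let $\pi(i)=i+2G(i)$ and
$w_i^-=w^+_{\pi(i)}$. For $i$ in the head, either $G(i)=0$ and the bucket of $i$ is
a singleton, or $\pi(i)$ lies beyond that bucket. Hence $w$ and $\bar w$ both lie
between $w^-$ and $w^+$. Writing $F^\pm$ for the function $F$ of $[q;w^\pm]$, we
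obtain $\Delta(v,[q;\bar w])\le\int_I(F^+-F^-)\,d\nu$.

Up to relabeling, $w^-$ is $w^+$ with the weights outside the range of $\pi$ set to
zero. There are two such positions $j$ for each $g=1,\dots,G(m)$. They are no
smaller than the first $i$ with $G(i)\ge g$, so they satisfy $j+1/t_1\ge g/\gamma$.
Summing over all these positions,
\begin{equation}\label{eq:cost}
\sum_j\min(t_1,1/j)\le4\sum_{g=1}^{G(m)}\min(t_1,\gamma/g)
\le4\gamma\big(1+\ln(mt_1+1)\big)=O(\gamma L).
\end{equation}
Set these weights to zero one at a time, in decreasing order of $j$. The step for
$j$ lowers the current function $F$ by $tF_j$. At that moment voters $1,\dots,j$
are all at least as heavy as $j$, so $F_j\le\min(1,F'/j)$. Therefore
\eqref{eq:cost} gives
\begin{equation}\label{eq:pot}
\int_0^{t_1}(F^+-F^-)\,\frac{dt}t=O(\gamma L).
\end{equation}
If $t_1\le3/4$ this is enough, since $d\nu\le4\,dt/t$ on $I$. Otherwise,
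\eqref{eq:pot} and $F^+(1/2)\ge1/2$ imply $F^-(3/4)\ge1/4$. By
Fact~\ref{fact:amp}, every intermediate game then satisfies $1-F(t)=O(1-t)$.
Integrating by parts, we see that the step for $j$ costs
\[
\int_ItF_j\,d\nu\le\frac1j\int_0^{t_1}\frac{F'}{1-t}\,dt
\le\frac1j\Big(1+\int_0^{t_1}\frac{1-F}{(1-t)^2}\,dt\Big)=O(L)\min(t_1,1/j).
\]
By \eqref{eq:cost} the total is $O(\gamma L^2)$.

\emph{The tail.} We may assume that $n>m$ and $s:=w_m>0$. Let $T=w(>m)$. For
$\bar w$ we have $D(s)=ms+T$. Put $\rho=t_1D(s)/s\ge(R/\gamma)^3$ and
$b=s\rho^{2/3}$. For $t\in I$, the difference $\bar w(S_t)-w'(S_t)$ has mean zero
and variance at most $2t_1sT\le2\rho s^2$. So it exceeds $b$ in absolute value with
probability at most $2\rho^{-1/3}$. When it does not, the two games can differ only
if $|\bar w(S_t)-q|\le b$. Lemma~\ref{lem:occ} and \eqref{eq:nu} now give
$\Delta([q;\bar w],[q;w'])=O(R\rho^{-1/3})=O(\gamma)$.
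\end{proof}

\subsection{Light voters have power proportional to their weight}

\begin{lemma}\label{lem:prop}
Let $[q;w]$ be a weighted voting game in which voters $1,\dots,k$ are the $k$
heaviest, where $k\ge R^6/t_1$. Then, with the convention $0/0=0$,
\[
\sum_{i>k}\Big|\psi_i-\psi(>k)\frac{w_i}{w(>k)}\Big|=O(\eps).
\]
\end{lemma}

\begin{proof}
The idea is to perturb the quota at random, by an amount that is large enough to
smooth out the light voters and too small to affect the heavy ones.

Sort the weights. For $r\ge k$ put $\lambda_r=\psi(>r)/w(>r)$ and
$E_r=\sum_{i>r}|\psi_i-\lambda_rw_i|$. If $w(>r)=0$ then $E_r=0$. Otherwise let
\[
s=w_r,\qquad\rho=rt_1,\qquad u=\rho^{1/4}R^{-1/2}\ge1,\qquad b=us,
\]
and note that $D(s)=rs+w(>r)$. Let $Q$ have the symmetric triangular density on
$[q-b,q+b]$, let $\kappa$ be its distribution function, and put
$\bar\psi=\E_Q\,\psi([Q;w])$.

By Lemma~\ref{lem:occ} and \eqref{eq:nu}, $\Delta([q;w],[Q;w])=O(Ru/\rho)$ for
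every value of $Q$. Parts (a) and (c) of Lemma~\ref{lem:level} yield
\begin{equation}\label{eq:heavy}
\sum_{i\le2r}|\psi_i-\bar\psi_i|+|\psi(>2r)-\bar\psi(>2r)|
=O(Ru\rho^{-1/2}\log\rho).
\end{equation}
Next, $\bar\psi_i=\int\chi\,\E[\kappa(X^i_t+w_i)-\kappa(X^i_t)]\,dt$. The density
$\kappa'$ is $b^{-2}$-Lipschitz, so for $i>r$,
\[
|\kappa(X_t^i+w_i)-\kappa(X_t^i)-w_i\kappa'(X_t)|
\le(w_i/b)^2\,\one[|X_t-q|\le b+s].
\]
With $\lambda=\int\chi\,\E\kappa'(X_t)\,dt$, Lemma~\ref{lem:occ} therefore gives
\begin{equation}\label{eq:light}
\sum_{i>r}|\bar\psi_i-\lambda w_i|\le\frac{s\,w(>r)}{b^2}\cdot\frac{10b}{D(s)}
\le\frac{10}u.
\end{equation}
Combining \eqref{eq:heavy} and \eqref{eq:light},
\[
e_r:=\sum_{r<i\le2r}|\psi_i-\lambda w_i|+|\psi(>2r)-\lambda w(>2r)|
=O(R^{1/2}\rho^{-1/4}\log\rho).
\]
The triangle inequality gives $\sum_{i>r}|\psi_i-\lambda w_i|\le e_r+E_{2r}$ and
$|\lambda-\lambda_r|\,w(>r)\le e_r$. Thus $E_r\le2e_r+E_{2r}$. Summing over
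$r=k,2k,4k,\dots$ gives $E_k=O(R^{-1}\log R)=O(\eps)$.
\end{proof}

\section{An Enumeration Tool}\label{sec:enum}

Fix a rational probability vector $y$ on the tail, which we call its \emph{shape}.
A \emph{parameter} $z\in\R^{d+2}$ consists of a common weight for each bucket, a
number $T$ and a quota. It defines the LTF $v_z$ whose tail weights are $Ty$. (If
the tail is empty we omit $T$ and $y$.)

\begin{lemma}\label{lem:enum}
Given a set $\mathcal A$ of $\poly(1/\eps)$ rational linear forms on $\R^{d+2}$,
one can generate a random list of parameters with the following property. For each
fixed $z$, with probability at least $1/2$ the list contains a $z'$ such that
$\Delta(v_z,v_{z'})\le\gamma$ and every form in $\mathcal A$ has the same sign
($+$, $-$ or $0$) at $z$ and $z'$. The running time is $2^{O(dL)}$ times a
polynomial in $n$ and the input length.
\end{lemma}

\begin{proof}
Draw $t$ from the normalized restriction of $\nu$ to $I$, and then draw $S_t$.
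Under this distribution two games disagree with probability $\Delta/\nu(I)$. The
probability of each coalition size is an explicit integral, so we can efficiently
sample from a distribution that is pointwise within a factor $2$ of this one.

For each $S$, the value $v_z(S)$ is determined by the sign of a linear form in $z$.
Hence the class $\{v_z\}$ has VC dimension at most $d+2$. Take the $\poly(1/\eps)$
samples that Theorem~\ref{thm:vc} requires for $\alpha=\gamma/(2\nu(I))$, and add
their forms to $\mathcal A$. Any $M$ linear forms on $\R^{d+2}$ have $M^{O(d)}$ sign
patterns. We list one point for each pattern, by inserting the forms one at a time
and testing each extension by linear programming. The point with the pattern of $z$
is as required.
\end{proof}

\section{A Family of Hard Instances}\label{sec:hard}

This section does not use the notation of
Sections~\ref{sec:window}--\ref{sec:enum}. A \emph{standard system} is a set of
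equations $\sum_{j\in J_e}x_j=1$, indexed by $e\in U$, in unknowns
$x\in\{0,1\}^m$. We require that $|J_e|\le8$. We also require that each set
$E_j=\{e:j\in J_e\}$ has exactly four members, exactly one of which is marked
\emph{primary}.

Circuit satisfiability reduces to standard systems, preserving the number of
solutions. Build the circuit from inputs, NAND gates, two-way splitters and an
output node, so that each node meets at most three wires. Take a variable for each
legal assignment to the wires of a node, where the output must be $1$. For each
node write ``exactly one assignment is chosen'' $4-\deg$ times, and mark one copy
primary. For each wire and each $b\in\{0,1\}$, write ``the assignments giving it
value $b$ at its source and those giving it value $1-b$ at its sink sum to $1$.''

\begin{proposition}\label{prop:red}
There are a constant $c$ and a polynomial-time map from sufficiently large standard
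systems to rational vectors $a\in\R^n$ such that, whenever the system has exactly
one solution $x^*$:
\begin{enumerate}
\item[(i)] $a=\phi(v)$ for a $\frac12$-reasonable weighted voting game $v$;
\item[(ii)] $x^*$ can be computed in polynomial time from any LTF $h$ with
$\|\phi(h)-a\|_\infty\le n^{-c}$.
\end{enumerate}
\end{proposition}

A list of affine forms \emph{accepts} a point of the Boolean cube if the first form
that does not vanish there is positive. The accepted set is an LTF, as one sees by
adding the forms with rapidly decreasing multipliers. Our counting gadget is the
next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mask}
From a standard system one can compute in polynomial time a set $B$ of bits that
includes $x_1,\dots,x_m$, a list of affine forms on $\{0,1\}^B$ whose last member
never vanishes, integers $N$ and $\kappa>0$, and vectors
$\rho_0,\dots,\rho_m\in\mathbb Q^B$, with the following properties.
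\begin{enumerate}
\item[(a)] For $j\ge1$, the vector $\rho_j$ is integral,
$\|\rho_j\|_\infty\le2^{|B|}$, and $\rho_j$ is orthogonal to the linear part of
every form. Its entry at $x_j$ is $\kappa$, its entries at the other $x_{j'}$ are
$0$, and its remaining entries sum to $0$.
\item[(b)] If $x^*$ is the only solution, then exactly $N$ points are accepted, and
their sum is $\rho_0+\sum_jx_j^*\rho_j$.
\end{enumerate}
\end{lemma}

\subsection{The construction}

Put $s=|B|+1$, $n=9+(s-6)\binom{s+1}7=\Theta(s^8)$ and $K=c_8/c_{s+2}$. The choice
of $n$ makes $K$ an integer:
\[
K=\binom{n-9}{s-6}\Big/\binom{s+1}7=\binom{n-10}{s-7}\ge2^s.
\]
Call the members of $U\cup B$ \emph{external bits}, and let
$D_j=K\one_{E_j}-\rho_j\in\Z^{U\cup B}$. We will build games $v_x$, for
$x\in\{0,1\}^m$, in which switching $x_j$ moves the Shapley vector in the direction
$D_j$.

\hd{Links.}
Let $D_j^+$ and $D_j^-$ be the positive and negative parts of $D_j$. Compute each
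of them by an addition circuit whose leaves are the unit vectors
$\mathbf e_\beta$ of the external bits. Each gate adds a non-empty set of distinct
children. In the circuit for $D_j^+$, one gate $p_j$ has children $E_j$. All other
gates have one or two children, none of them in $U$. With repeated doubling (copy,
then add), $O(s\log K)$ gates suffice. We regard every gate as a new bit.

A \emph{link} $\ell$ has a set of bits $B_\ell$, a vector $d_\ell$ with entries
$\pm1$ on $B_\ell$ and $0$ elsewhere, and a multiplicity $\mu_\ell$. The links of
the variable $j$ are as follows.
\begin{itemize}
\item A gate $\beta$ with children $C$ in the circuit for $D_j^\pm$ gives a link
with $d_\ell=\pm(\one_C-\mathbf e_\beta)$. Its multiplicity is the number of paths
from the output gate to $\beta$.
\item The two output gates $o^+,o^-$ give a \emph{top} link with
$d_\ell=\mathbf e_{o^+}-\mathbf e_{o^-}$ and $\mu_\ell=1$.
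\end{itemize}
The link of $p_j$ is called \emph{coarse} and has multiplicity $K$. The others are
\emph{fine}, and have $|B_\ell|\le3$ and $1\le\mu_\ell\le K$. The gate coordinates
cancel in the following sum, so
\begin{equation}\label{eq:tele}
\sum_{\ell\text{ of }j}\mu_\ell d_\ell=D_j.
\end{equation}
The vectors $d_\ell$ are linearly independent. Indeed, inspecting the gate
coordinates from the outputs downward shows that a vanishing combination must be a
combination of the sums \eqref{eq:tele}. The coordinates $x_j$ then show that it is
trivial. Finally, add a \emph{mask} link with $B_\ell=B$, which has no vector or
multiplicity.

\hd{Voters.}
There are two voters $z_1,z_2$, and the other $n-2$ are called \emph{light}. The
light voters are a \emph{selector} $\sigma_\ell$ for each link, two \emph{rails}
$\beta^0,\beta^1$ for each bit, and $P=n-O(s^3\log s)$ \emph{pads}. Note that
$K\le\binom P{s-4}\le\binom P{s-3}$.

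Put $s_\ell=6$ for coarse links and $s_\ell=s$ for all others. A set of light
voters is \emph{regular} for $\ell$ if it has size $s_\ell$ and consists of
$\sigma_\ell$, one rail of each bit of $B_\ell$, and pads. Only fine links leave
room for pads. The choice of rails is the \emph{pattern}
$\xi\in\{0,1\}^{B_\ell}$ of the set. A coarse or fine link has two \emph{active}
patterns $\xi_\ell^+,\xi_\ell^-$, defined by $\xi^+_\ell-\xi^-_\ell=d_\ell$.

\hd{The games.}
A coalition wins in $v_x$ if it contains $z_1$ and $z_2$ and its light part $S$ is
accepted by the list of forms below. We write $g_x$ for this LTF on the light
voters. To \emph{compare} a linear form $A(S)$ with numbers $\alpha_\ell$ means to
append the form $A(S)-\sum_\ell\alpha_\ell\one[\sigma_\ell\in S]$.

\smallskip\noindent\emph{Stage 1.} Identify the bits outside $B$ with the integers
$1,2,\dots$. There are ten forms.
\begin{enumerate}
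\item The number of non-selectors in $S$, plus
$\sum_\ell(2s-s_\ell+1)\one[\sigma_\ell\in S]$, minus $2s$.
\item The number of selectors in $S$, minus $1$.
\item Compare the number of rails of bits of $B$ in $S$ with $|B_\ell\cap B|$.
\item For $r=0,\dots,5$, compare $\sum_{\beta\notin B}\beta^r\,|S\cap\{\text{rails
of }\beta\}|$ with $\sum_{\beta\in B_\ell\setminus B}\beta^r$. (In this item only,
$\beta^r$ denotes a power.)
\item The form $\sum_{e\in U}\tau_e\one[e^1\in S]$, where $\tau_e=-3$ for primary
$e$ and $\tau_e=1$ otherwise.
\end{enumerate}
The last form adapts the ``actual or dummy'' device from the hardness proof for
4-Partition \cite{GJ}. Since there are only ten forms, they combine into one form
$\Lambda(S)=\omega(S)-q_0$ that has the sign of the first non-vanishing one. Here
$\omega$ has positive integer entries with sum $W=n^{O(1)}$, and $q_0$ is a
positive integer. The first form is positive whenever $|S|>2s$, so all such sets
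are accepted. In particular $q_0\le W/4$.

Call $S$ a \emph{tie} if $\Lambda(S)=0$. A tie has one selector $\sigma_\ell$ and
has size $s_\ell$. The power sums in item 4 determine a multiset of size at most
$5$. So outside $B$, a tie has one rail of each bit of $B_\ell\setminus B$ and no
other rails. Together with item 5, this shows for $e\in U$ that
\begin{equation}\label{eq:ties}
\text{the ties containing $e^1$ are the sets $T_{j,b}$ with $j\in J_e$ and
$b\in\{0,1\}$,}
\end{equation}
where $T_{j,b}$ consists of the coarse selector of $j$, the four $1$-rails of
$E_j$, and $p_j^b$.

\smallskip\noindent\emph{Stage 2.} For each $\beta\in B$, compare the number of its
rails in $S$ with $\one[\beta\in B_\ell]$. All sets still undecided are now regular.
They include every regular set of the mask link and every regular set with an
active pattern.

\smallskip\noindent\emph{Stage 3.} Let $u$ be a vector on the external bits that is
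orthogonal to every $D_j$. Extend it to the gates by
$u_\beta=\sum_{\beta'\in C}u_{\beta'}$, where $C$ is the set of children of $\beta$.
Then $u\cdot d_\ell=0$ for every coarse or fine link. Write
$u[S]=\sum_\beta u_\beta\one[\beta^1\in S]$, and compare $u[S]$ with
$\alpha_\ell=u\cdot\xi_\ell^+=u\cdot\xi_\ell^-$. This form vanishes on active
patterns, and we are free to choose $\alpha_\ell$ for the mask link.

First do this for each form of Lemma~\ref{lem:mask} in turn. Here $u$ is the linear
part, extended by $0$ on $U$, and $\alpha_\ell$ for the mask link supplies the
constant term. This decides all regular sets of the mask link, exactly as in that
lemma.

Then do it for $u=-\lambda$, where $\lambda$ is $4K/\kappa$ on the bits $x_j$ and
$1$ on all other external bits. We have $\lambda\cdot D_j=0$ by
Lemma~\ref{lem:mask}(a). The extension of $\lambda$ is positive, and in each coarse
or fine link its value on one bit is the sum of its values on the others. So this
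form is non-zero on every inactive pattern. In particular it rejects $T_{j,1}$, on
which all earlier forms vanish. The undecided sets are now exactly the regular sets
of coarse and fine links with active patterns.

\smallskip\noindent\emph{Stage 4.} This is the only stage that depends on $x$.
Number the pads, and put $\mathrm{val}(Y)=\sum_{i\in Y}2^i$ for a set $Y$ of pads.
For a fine link, let $\mathcal Y_\ell$ consist of the $\mu_\ell$ sets of
$s-1-|B_\ell|$ pads that have the smallest values. For a coarse link, let
$\mathcal Y_\ell=\{\emptyset\}$. Let $y_\ell$ be the largest value in
$\mathcal Y_\ell$. By linear independence, there is a vector $u$ on all the bits
with
\[
u\cdot d_\ell=(2x_j-1)(y_\ell+1)\qquad\text{for every $j$ and every link $\ell$ of $j$.}
\]
Compare $u[S]+\mathrm{val}(Y)$ with
$\max(u\cdot\xi^+_\ell,u\cdot\xi^-_\ell)-\frac12$, where $Y$ is the set of pads in
$S$. (The number used for the mask link is irrelevant.) Thus an undecided set of a
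link of $j$ is rejected exactly when $Y\in\mathcal Y_\ell$ and its pattern is
$\xi^+_\ell$ (if $x_j=0$) or $\xi_\ell^-$ (if $x_j=1$). In particular,
\begin{equation}\label{eq:read}
g_x(T_{j,0})=x_j,\qquad g_x(T_{j,1})=0.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:red}(i)}

The first form has positive coefficients, so $g_x$ has a representation with
positive weights. Normalize their sum to $1$. Its quota $q$ lies in $(0,1/4]$,
because the empty set loses and the $2s+1$ lightest voters win. Give $z_1$ and
$z_2$ weight $1$ and use the quota $2+q$. This represents $v_x$ and shows that it
is $\frac12$-reasonable.

For a vector $u$ on the bits, let $\iota(u)\in\R^n$ have entry $u_\beta$ at
$\beta^1$, entry $-u_\beta$ at $\beta^0$, and $0$ at all other voters. Switch $x_j$
from $0$ to $1$. For each link of $j$ and each $Y\in\mathcal Y_\ell$, one coalition
with pattern $\xi^+_\ell$ starts to win and one with pattern $\xi_\ell^-$ stops. By
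\eqref{eq:zono}, the link changes $\phi$ by
$c_{s_\ell+2}|\mathcal Y_\ell|\,\iota(d_\ell)=c_{s+2}\mu_\ell\,\iota(d_\ell)$. For
the coarse link this equality uses $c_8=Kc_{s+2}$. So \eqref{eq:tele} gives
\begin{equation}\label{eq:switch}
\phi(v_x)=\phi(v_0)+c_{s+2}\,\iota\Big(\sum_jx_jD_j\Big).
\end{equation}

To evaluate $\phi(v_0)$ by \eqref{eq:zono}, we need the number of accepted sets of
each size, both in total and containing each voter. There are three kinds.
\begin{itemize}
\item Sets accepted in Stages 1 and 2 are counted by dynamic programming. Scan the
selectors first and the two rails of each bit consecutively. Remember the size, the
partial sum of $\omega$, the first selector seen, and the sign of the first
non-zero comparison of Stage 2.
\item A coarse or fine link has at most $32$ patterns. Those that reach Stage 3 are
accepted with all pad sets, with none, or with those outside $\mathcal Y_\ell$. Sets
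of a given size and bounded value can be counted digit by digit, and $y_\ell$ is
found by binary search.
\item By Lemma~\ref{lem:mask}(b), the regular sets of the mask link contribute a
computable vector plus $c_{s+2}\,\iota(\sum_jx^*_j\rho_j)$.
\end{itemize}
Thus $\phi(v_0)=a_0+c_{s+2}\,\iota(\sum_jx_j^*\rho_j)$, where $a_0$ is computable in
polynomial time. Substitute this into \eqref{eq:switch} with $x=x^*$. The terms
$\rho_j$ cancel, and $\sum_jx_j^*\one_{E_j}=\one_U$. Therefore
\[
\phi(v_{x^*})=a:=a_0+c_8\,\iota(\one_U),
\]
and $a$ can be computed without knowing $x^*$.\qed

\subsection{Proof of Proposition~\ref{prop:red}(ii)}

Let $\eps=n^{-c}$, where the constant $c\ge4$ is so large that $6\eps(W+1)<c_8$.
Write $g=g_{x^*}$.

\hd{Step 1: $h$ or its dual has two veto voters.}
In $g$, any $2s$ pads lose and any $2s+1$ light voters win. So a light voter $i$ is
pivotal in $v_{x^*}$ if the order begins with $z_1,z_2$ in either order, then $2s$
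other pads, then $i$. This gives $a_i\ge(2-o(1))n^{-3}$. Conversely, a light voter
can be pivotal only if $z_1$ and $z_2$ are among the first $2s+2$ voters. So the
light voters have total value $O(s^2/n^2)=o(1/n)$, and $a_{z_1}=a_{z_2}=1/2-o(1)$.

It follows that every $\phi_i(h)$ is positive, so all weights of $h$ are positive.
It also follows that the light voters have total value $o(1/n)$ in $h$.

Suppose that $S\mapsto h(S\cup\{z_1\})$ is not constant on light sets. In each
order of the light voters it has a pivot, say in position $k$. Inserting $z_1$ and
$z_2$ at random puts $z_1$ before this voter and $z_2$ after it with probability
$k(n-1-k)/(n(n-1))\ge1/(2n)$. This contradicts the bound on the total light value.
So the function is constant, and the same holds for $z_2$. The two constants agree,
since otherwise $z_1$ or $z_2$ would be a dictator. If both are $1$, replace $h$ by
its dual. Now a coalition wins in $h$ exactly when it contains $z_1,z_2$ and its
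light part wins in a non-constant LTF $g'=[q';w']$.

Let $W'$ be the sum of the weights $w'$. We claim that $q'\le W'/2$. Otherwise no
two disjoint sets win in $g'$. Then in every order of the light voters, or in its
reverse, the pivot has position $k\ge(n-1)/2$. Both $z_1$ and $z_2$ precede such a
pivot with probability $k(k+1)/(n(n-1))\ge1/4$. The light voters would therefore
have total value at least $1/8$, a contradiction.

\hd{Step 2: $g'$ nearly agrees with $g$ away from the ties.}
We apply Chow's argument \cite{Chow} with the weights of both games. For proper
subsets $S$ of the light voters, put $\Gamma(S)=c_{|S|+2}(g(S)-g'(S))$. Let
$M=\sum_S\Gamma(S)$ and $\delta_i=\sum_{S\not\ni i}\Gamma(S)$. By \eqref{eq:zono},
$\delta_i=(a_{z_1}-a_i)-(\phi_{z_1}(h)-\phi_i(h))$, so $|\delta_i|\le2\eps$.
Expanding each linear form in terms of the absent voters gives
\begin{align*}
0&\ge\sum_S\Gamma(S)(w'(S)-q')=(W'-q')M-\sum_iw'_i\delta_i,\\
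0\le\sum_S|\Gamma(S)\Lambda(S)|&=\sum_S\Gamma(S)\Lambda(S)=(W-q_0)M-\sum_i\omega_i\delta_i.
\end{align*}
The first line gives $M\le4\eps$, and the second gives $M\ge-4\eps$. Since
$\Lambda$ takes integer values, the second line now also gives
$\sum_{\Lambda(S)\ne0}|\Gamma(S)|\le6\eps W$.

\hd{Step 3: decoding.}
For $e\in U$ we have $|\sum_{S\ni e^1}\Gamma(S)|=|M-\delta_{e^1}|\le6\eps$. So the
sum of $\Gamma$ over the ties containing $e^1$ has absolute value at most
$6\eps(W+1)<c_8$. By \eqref{eq:ties} this sum is an integer multiple of $c_8$, so
it is zero. In view of \eqref{eq:read}, the non-negative integers
$x_j=g'(T_{j,0})+g'(T_{j,1})$ satisfy every equation of the system. Hence $x=x^*$.
We try this rule on both $h$ and its dual, and keep the answer that solves the
system.\qed

\section{Our Main Results}\label{sec:main}

\begin{theorem}\label{thm:alg}
Let $r\in\{1,2\}$. There is a randomized algorithm that takes a rational vector
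$a\in\R^n$ and $\eps,\delta\in(0,1)$, and with probability at least $1-\delta$
outputs a weighted voting game $h$ such that
\[
\|\phi(h)-a\|_r\le\min_v\|\phi(v)-a\|_r+\eps.
\]
The minimum is over all weighted voting games on $n$ voters. The running time is a
fixed polynomial in the length of $a$ and $\log(1/\delta)$, multiplied by
$2^{\tilde O(1/\eps)}$ if $r=2$ and by $2^{\tilde O(1/\eps^4)}$ if $r=1$.
\end{theorem}

In particular, if $\|a-\phi(v)\|_2\le\eps$ for any weighted voting game $v$, then
$\|\phi(h)-\phi(v)\|_2\le3\eps$. This is the conclusion of the main theorem of
\cite{DDS} under a much weaker hypothesis.

\begin{proof}
After rescaling $\eps$, it suffices to produce a list of games that, with
probability at least $1/2$, contains a weighted voting game with excess error
$O(\eps)$. We then repeat $O(\log(2/\delta))$ times, discard candidates that are not
weighted voting games, and return the one whose estimated error is least. The
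pivots of $O((n+\log(1/\delta'))/\eps^2)$ random orders estimate a Shapley vector to
$\ell_1$ accuracy $\eps$ with failure probability $\delta'$, so this selection fits
in the time bound.

Sort $a$ in non-increasing order, and let $v=[q;w]$ be optimal. Sorting $\phi(v)$
does not increase its distance to $a$, so we may assume $w_1\ge\dots\ge w_n$. By
duality we may assume that $v$ has a scale $p$. The algorithm tries all
$O(\log n)$ values of $p$.

In both cases we will choose a tail shape $y$ with $w(>m)\,y_i\le w_m$ for all $i$.
Let $w'$ be the vector of Lemma~\ref{lem:flat} with tail $w(>m)\,y$. The game
$[q;w']$ has the form $v_z$. We apply Lemma~\ref{lem:enum}, always including in
$\mathcal A$ the coordinates of $z$ and the total weight minus the quota. With
probability at least $1/2$, the list then contains a weighted voting game
$h=[q'';w'']$ with
\begin{equation}\label{eq:close}
\Delta(v,h)=O(\gamma L^2).
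\end{equation}
By \eqref{eq:mass} and Lemma~\ref{lem:level}(a), both $\|\phi(v)-\psi(v)\|_1$ and
$\|\phi(h)-\psi(h)\|_1$ are $O(\eps)$. So we may work with $\psi$ in place of $\phi$.

\hd{The case $r=2$.}
Take $\gamma=\eps/L^3$ and let $y$ be uniform. By \eqref{eq:close} and
Lemma~\ref{lem:level}(b), $\|\psi(h)-\psi(v)\|_2=O(\gamma L^3)=O(\eps)$. The factor
$2^{O(dL)}$ in the running time is $2^{O(L^5/\eps)}$.

\hd{The case $r=1$.}
Take $\gamma=\eps^4/L^6$, so that $2^{O(dL)}=2^{O(L^8/\eps^4)}$. Let $k$ be the
first right endpoint of a bucket that is at least $R^6/t_1$, or $k=n$ if there is
none. Then $kt_1=O(R^6)$, and Lemma~\ref{lem:level}(a),(c) give
\begin{equation}\label{eq:top}
\sum_{i\le k}|\psi_i(h)-\psi_i(v)|+\Big|\sum_{i>k}\big(\psi_i(h)-\psi_i(v)\big)\Big|
=O(R^3\gamma L^3)=O(\eps).
\end{equation}
If $k=n$ we are done. Otherwise put $M=\sum_{i>k}\psi_i(v)$ and
$V=w(>k)=w'(>k)$. Define $\zeta_i=\psi_i(v)$ for $i\le k$ and $\zeta_i=Mw'_i/V$ for
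$i>k$. We choose $y$ so that $\zeta$ is nearly as close to $a$ as $\psi(v)$ is, and
we choose $\mathcal A$ so that $\psi(h)$ is close to $\zeta$.

\emph{Choice of $y$.} Suppose that the tail is non-empty. The algorithm tries every
$A\in\eps\Z\cap[0,1]$ and every $\theta\le1$ of the form $(1+\eps)^j/(n-m)$ with
$j\ge0$. By linear programming it finds a probability vector $y$ with entries at
most $\theta$ that minimizes $\sum_{i>m}|Ay_i-a_i|$.

Let $T=w(>m)$. If $T=0$ then $\zeta$ and $\psi(v)$ vanish on the tail, and any guess
will do. Otherwise let $y^*=(w_i/T)_{i>m}$. Consider the guess in which $A$ is
within $\eps$ of $MT/V$ and $\theta$ is largest subject to
$\theta\le\|y^*\|_\infty$. Then $Ty_i\le T\theta\le w_m$, as promised. Dividing
$y^*$ by $1+\eps$ and redistributing the lost mass gives a feasible vector within
$2\eps$ of $y^*$. By Lemma~\ref{lem:prop},
\[
\sum_{i>m}|\zeta_i-a_i|\le\sum_{i>m}|Mw_i/V-a_i|+4\eps
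\le\sum_{i>m}|\psi_i(v)-a_i|+O(\eps).
\]
On the buckets beyond $k$, the vector $\zeta$ is the bucket average of $Mw/V$.
Averaging contracts $\ell_1$, so by Lemma~\ref{lem:prop} this part of $\zeta$ is
within $O(\eps)$ of the bucket average of $\psi(v)$. The vector $\psi(v)$ is
non-increasing, and such a bucket starting at $j$ has at most $2\gamma j+1$ members.
So averaging moves $\psi(v)$ by at most
$2\gamma\sum_{i<n}i(\psi_i(v)-\psi_{i+1}(v))\le2\gamma$. Altogether
$\|\zeta-a\|_1\le\|\psi(v)-a\|_1+O(\eps)$.

\emph{Choice of $\mathcal A$.} Include the differences between consecutive bucket
weights and, if there is a tail, the last bucket weight minus $\theta T$. These
ensure that voters $1,\dots,k$ are the heaviest in $h$. Call the tail and each
bucket beyond $k$ a \emph{block}. For each block and each integer
$0\le j\le(d+1)/\eps$, include the form
\[
(\text{total weight of the block})-\frac{j\eps}{d+1}\,(\text{total weight beyond }k).
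\]
Then each block's share of the weight beyond $k$ is the same in $w'$ and $w''$ up to
$\eps/(d+1)$. Hence $\sum_{i>k}|w''_i/w''(>k)-w'_i/V|\le\eps$. Applying
Lemma~\ref{lem:prop} to $h$ and using \eqref{eq:top}, we get
$\|\psi(h)-\zeta\|_1=O(\eps)$. This completes the proof.
\end{proof}

For $r=2$ the list does not depend on $a$. This lets us handle the partial
information problem of \cite{BDSV}.

\begin{corollary}\label{cor:partial}
The case $r=2$ of Theorem~\ref{thm:alg} remains true if $a$ is given only on a set
$J\subseteq[n]$ and distances are measured on $J$.
\end{corollary}

\begin{proof}
Fix an optimal $v$. With probability at least $1/2$, the list contains a game whose
Shapley vector is $O(\eps)$-close to a permutation of $\phi(v)$. For each candidate,
estimate its Shapley vector and find the best relabeling of the voters by
minimum-cost matching. Return the best result.
\end{proof}

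\begin{theorem}\label{thm:hard}
Consider a randomized algorithm that receives $\eps>0$ and the exact Shapley vector
$a$ of a $\frac12$-reasonable weighted voting game, and with probability at least
$2/3$ outputs an LTF $h$ with $\|\phi(h)-a\|_\infty\le\eps$. If it runs in time
$\poly(n,1/\eps)$, then $\mathrm{NP}=\mathrm{RP}$. Moreover, there is a constant
$\alpha>0$ such that if it runs in time $\poly(n)\,2^{(1/\eps)^\alpha}$, then 3SAT on
$N$ variables can be solved in randomized time $2^{o(N)}$.
\end{theorem}

\begin{proof}
Valiant and Vazirani \cite{VV} give a randomized polynomial-time map that keeps
unsatisfiable formulas unsatisfiable, and with probability $\Omega(1/N)$ turns a
satisfiable formula on $N$ variables into one with a unique solution. Convert the
result into a standard system and apply Proposition~\ref{prop:red}. Run the
algorithm with $\eps=n^{-c}$, stopping it at its time bound. Decode its output, and
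accept only if the result solves the system. Repeating this $O(N)$ times decides
satisfiability with one-sided error. For 3SAT we have $n=N^{O(1)}$, and both claims
follow.
\end{proof}

The same lower bound holds for $\ell_1$ and $\ell_2$ error, since these norms
dominate $\ell_\infty$.

\section{Conclusions and Future Work}\label{sec:concl}

Under the randomized Exponential Time Hypothesis, the approximate Inverse Shapley
Value Problem has complexity $\poly(n)\,2^{(1/\eps)^{\Theta(1)}}$, whether the
target is arbitrary or exactly achievable. The constant in the exponent remains
open. Our $\alpha$ is small, and we do not know whether $2^{\tilde O(1/\eps)}$ is
optimal for $\ell_2$ error or attainable for $\ell_1$ error. A better rate in
Lemma~\ref{lem:prop} would directly speed up the $\ell_1$ algorithm.

Our reduction relies on single coalitions that carry inverse polynomial mass. There
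are no such coalitions for the Banzhaf index, so it says nothing about a fully
polynomial scheme for the Chow Parameters Problem.

\appendix
\section{The counting gadget}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mask}]
Let $I$ be a set of \emph{tests} consisting of two copies of each equation. Every
non-solution then fails at least two tests. Besides the bits $x_j$, we use variables
$Z_1,Z_2,Z_3\in\{0,\dots,|I|\}$ and, for each test $i$, a variable
\[
Y_i=(\alpha_i,r_i,y_i^1,y_i^2)\in\{0,1\}^{J_i}\times\{0,1\}^3.
\]
Define $y_i^3=y_i^1\oplus y_i^2\oplus(r_i\cdot\one[|\alpha_i|\ne1])$, where
$|\cdot|$ is Hamming weight. This is a function of $Y_i$.

The set $B$ consists of the $x_j$ and one indicator bit for each value of each $Y_i$
and each $Z_k$. Any function of one of these variables is written as a linear form
in its indicators. The list of forms is:
\begin{enumerate}
\item[(A)] for each $Y_i$ and each $Z_k$, the sum of its indicators minus $1$;
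\item[(B)] $\alpha_i(j)-x_j$, for each test $i$ and each $j\in J_i$;
\item[(C)] $Z_k-\sum_iy_i^k$, for $k=1,2,3$;
\item[(D)] $1-2\sum_k\one[Z_k\text{ is odd}]$, which is odd and so never vanishes.
\end{enumerate}
For each form we count the points accepted at that form, both in total and with any
one given bit equal to $1$.

For (A) this is easy, because the forms involve disjoint sets of bits. On the points
where all of (A) vanish, the variables are independent and uniform. So the counts
for (B) only involve fixing or equating independent uniform bits.

On the points where (A) and (B) vanish, $x$, $r$, $y^1$, $y^2$ and the $Z_k$ are
independent and uniform. Any two of the three strings $y^1,y^2,y^3$ are uniform and
independent of each other and of $(x,r)$. Also, for each $k$ the bits $y^k_{i'}$ with
$i'\ne i$ are uniform and independent of $Y_i$. The vanishing of earlier forms in
(C) merely determines the earlier variables $Z_{k'}$. So the joint distribution of
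$Z_k$, $|y^k|$ and any one further variable is given by explicit binomial
distributions. This yields the counts for (C).

The points that reach (D) correspond to the tuples $(x,r,y^1,y^2)$. Such a tuple is
accepted iff $|y^1|$ and $|y^2|$ are even and
\[
\Pi:=\bigoplus_ir_i\cdot\one[x\text{ fails test }i]
\]
is $0$. Exchanging $y^1$ and $y^3$ shows that $Z_3$ has the same counts as $Z_1$.
Let $f$ be the constant $1$, or any bit of $B$ other than an indicator of $Z_3$. Then
$f$ depends on at most one coordinate of $r$, so $\sum_rf\cdot(-1)^\Pi=0$ whenever
$x\ne x^*$. Since $\one[\Pi=0]=(1+(-1)^\Pi)/2$, the sum of $f$ over the points
accepted at (D) is
\[
\frac12\sum_{x,r,y^1,y^2}f(x,r,y^1,y^2)+\frac12\sum_{r,y^1,y^2}f(x^*,r,y^1,y^2),
\]
where $y^1$ and $y^2$ range over strings of even weight.

The first term is easy to compute. So is the second when $f$ is $1$ or an indicator
of $Z_1$ or $Z_2$, since it then does not depend on $x^*$. Put $\kappa=2^{3|I|-3}$.
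For $f=x_j$, the second term is $\kappa x_j^*$. For the indicator of a value of
$Y_i$ with first component $\alpha$, it is
\[
\frac\kappa8\,\one[\alpha=x^*|_{J_i}]
=\frac\kappa8\Big(\one[\alpha=0]+\sum_{j\in J_i}x_j^*\big(\one[\alpha=\mathbf e_j]-\one[\alpha=0]\big)\Big),
\]
because exactly one $j\in J_i$ has $x_j^*=1$.

Accordingly, define $\rho_j$ as follows. Its entry at $x_j$ is $\kappa$. For each
test with $j\in J_i$, it is $\kappa/8$ on the eight indicators of $Y_i$ with
$\alpha=\mathbf e_j$, and $-\kappa/8$ on the eight with $\alpha=0$. All its other
entries are $0$. Collect the computable terms in $N$ and $\rho_0$. This proves (b).

In (a), only the orthogonality needs checking. For (A), the entries of $\rho_j$ on
the indicators of each variable sum to zero. For (B), a form involving $x_j$ gives
$8\cdot\kappa/8-\kappa=0$, and the other forms give $0$. For (C), whatever $\alpha$
is, exactly four of the eight values of $Y_i$ with first component $\alpha$ have
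$y_i^k=1$, so the contributions cancel. For (D), $\rho_j$ vanishes on the indicators
of the $Z_k$.
\end{proof}

\end{document}
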